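# The cabling formula for the colored Jones polynomial from a single crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of van der Veen's cabling formula for the colored Jones polynomial, for all cables and all colorings. The only skein computations are to smooth one crossing, remove one trivial circle and remove one curl. The proof uses no representation theory, no Jones–Wenzl idempotents, no product-to-sum formula, and no basis theorem for the skein module of the torus or the solid torus.

## 1. The theorem

Let $L=L_1\cup\dots\cup L_c$ be a banded link in $S^3$. Let $r\in\mathbb Z$ and $s\ge 1$, and put $g=\gcd(r,s)$ and $p=s/g$. Let $B_s$ be the positive braid $\sigma_1\cdots\sigma_{s-1}$, with the blackboard framing and a positive curl added to its overpassing arc. The cable $L^r_{i;s}$ is obtained by replacing $L_i$ with the closure of the banded braid $B_s^r$. This replaces $L_i$ by $g$ components, which we color by positive integers $\mathbf N=(N_0,\dots,N_{g-1})$.

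Define integers $\binom gw_{\mathbf N}$ by

$$\prod_{k=0}^{g-1}\Big(x^{\frac{N_k-1}2}+x^{\frac{N_k-1}2-1}+\dots+x^{-\frac{N_k-1}2}\Big)=\sum_w\binom gw_{\mathbf N}x^w .$$

Here $w$ runs in steps of $1$ from $-(|\mathbf N|-g)/2$ to $(|\mathbf N|-g)/2$, where $|\mathbf N|=\sum_k N_k$. Let $J$ be the unnormalized colored Jones polynomial, extended to be an odd function of each color.

**Theorem** (van der Veen [V, Theorem 1]).

$$J_{M_1,\dots,M_{i-1},\mathbf N,M_{i+1},\dots,M_c}(L^r_{i;s})=\sum_w\binom gw_{\mathbf N}\,q^{\frac{rw(wp+1)}g}\,J_{M_1,\dots,M_{i-1},2wp+1,M_{i+1},\dots,M_c}(L).$$

## 2. Earlier proofs, and what is new

I know of three routes to this formula or to its coprime case $g=1$. As Morton and Manchón observe [MM, §7], a general cable is a parallel of a coprime one, so all three routes should be compared with the proof given here.

**Quantum groups.** This is the method of Rosso and Jones [RJ] and Morton [M]. It is used for torus links by Lin and Zheng [LZ] and for the full theorem in [V]. One decomposes a tensor product into irreducibles and evaluates the full twist on each summand. One then shows that a rescaled trace is independent of $q$, and computes that trace at $q=1$. In [V] the last step uses Schur–Weyl duality and border strips. Adams operations shorten that step, but the other steps remain.

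**Roots of unity.** Liu [L] inducts on the continued fraction of the slope. He exchanges meridian and longitude using the Hopf pairing at roots of unity, and evaluates the resulting trigonometric sums.

**The skein algebra of the torus.** The shortest derivation I know is the computation written out by Samuelson [Sam, §2.1]. It rests on two structure theorems.

- The skein algebra of the torus is the symmetric part of the quantum torus. This is due to Frohman and Gelca [FG, §4]; see also Sallenave [Sal]. Frohman and Gelca deduce it from their product-to-sum formula for arbitrary pairs of multicurves. Queffelec and Russell [QR] give a diagrammatic proof of that formula.
- As a module over this algebra, the skein module of the solid torus is a module of antisymmetric Laurent polynomials [FG, §5], [BS].

**What is new** is a proof that needs neither structure theorem. We show that the rule for two curves meeting *once*, with two initial values, suffices to reduce every cable to a polynomial in the core. Certain explicit operators on Laurent polynomials obey the same rules, so they must produce the same polynomial, and for them it can be read off. A direct sum makes this comparison rigorous. We never carry out the reduction, and we never construct a homomorphism out of a skein algebra.

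The separate ingredients are known. The one-crossing rule and the induction on slopes appear in Bullock and Przytycki [BP, §2] and in [FG]. The operators in Step 3 form the usual representation of the quantum torus, and the last calculation in Step 4 is essentially the one in [Sam]. For the skein module itself, a statement like our Lemma appears in [FG, §5], where it is deduced from the full product-to-sum formula. All of these ingredients are proved below.

## 3. Conventions

Put $t=q^{1/4}$, $R=\mathbb Z[t^{\pm1}]$ and $A=-t$. Kauffman's relations [K] for banded links are

$$\text{crossing}=A\,(A\text{-smoothing})+A^{-1}(B\text{-smoothing}),\qquad \text{trivial circle}=-A^2-A^{-2}.$$

They imply that a positive curl contributes the factor $A(-A^2-A^{-2})+A^{-1}=t^3$. In $S^3$ they define the bracket $\langle\,\cdot\,\rangle\in R$, normalized by $\langle\varnothing\rangle=1$.

For $n\in\mathbb Z$ define the Chebyshev polynomial $P_n$ by

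$$P_n(x+x^{-1})=\frac{x^n-x^{-n}}{x-x^{-1}} .$$

We use the standard bracket description of the colored Jones polynomial:

$$J_{M_1,\dots,M_c}(L)=\big\langle P_{M_1}(-L_1)\cdots P_{M_c}(-L_c)\big\rangle. \tag{1}$$

The right side is expanded multilinearly, with $L_j^k$ standing for $k$ parallel copies of the band $L_j$. Formula (1) is often taken as the definition. For its agreement with the quantum $sl_2$ definition see [KM, §4]. The normalization is that of [V]: the $n$-colored unknot has value $(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$, and a positive curl contributes $q^{(n^2-1)/4}$. The proof does not use these two values. Since $P_{-n}=-P_n$, formula (1) holds for all integer colors.

A primitive vector $(a,b)\in\mathbb Z^2$ determines a simple closed curve on the boundary of the solid torus $S^1\times D^2$. It runs $a$ times along the longitude and $b$ times along the meridian, and its band lies in the boundary torus. We choose orientations so that $(1,1)$ is a right-handed helix. Thus, seen from outside, the meridian points east when the longitude points north.

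The closure of $B_s^r$ is the torus link consisting of $g$ parallel copies of the curve

$$\gamma=(p,\;r/g).$$

The framings also agree. Each component of the closed braid contains $|r|/g$ overpassing arcs. Each such arc has one curl and $p-1$ crossings with other strands of its own component, all with the sign of $r$. So the component has writhe $pr/g$. This is the linking number of two parallel copies of $\gamma$ on a standardly embedded torus, as required.

## 4. The proof

For $u=(a,b)$ and $v=(a',b')$ put $\omega(u,v)=ba'-ab'$. A *system* consists of an $R$-module, an element $\xi$ of it, and $R$-linear operators $E_v=E_{-v}$ on it, one for each primitive $v\in\mathbb Z^2$, satisfying

$$E_uE_v=t^{\omega(u,v)}E_{u+v}+t^{-\omega(u,v)}E_{u-v}\qquad\text{whenever }\omega(u,v)=\pm1, \tag{R1}$$

$$E_{(0,1)}\,\xi=(t^2+t^{-2})\,\xi,\qquad E_{(1,1)}\,\xi=t^3E_{(1,0)}\,\xi. \tag{R2}$$

### Step 1. The rules reduce everything to the longitude

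**Lemma.** *In any system, put $Z=E_{(1,0)}$. Then every $E_v$ maps $W=\{Q(Z)\xi: Q\in R[z]\}$ into itself.*

*Proof.* Put $Y_a=E_{(a,1)}$. By (R1),

$$ZY_a=t^{-1}Y_{a+1}+t\,Y_{a-1},\qquad Y_aZ=t\,Y_{a+1}+t^{-1}Y_{a-1}.$$

By (R2), $Y_0\xi$ and $Y_1\xi$ lie in $W$. The first identity then gives $Y_a\xi\in W$ for all $a$, by induction upwards and downwards. The second gives $Y_aZ^k\xi\in W$ for all $a$, by induction on $k$. This proves the Lemma for $v=(a,b)$ with $|b|\le1$.

Now induct on $|b|$. We may assume $b\ge2$. Since $a$ is invertible modulo $b$, there is $u=(a',b')$ with $ba'-ab'=1$ and $0<b'<b$. Then $\omega(v-u,u)=1$, so (R1) gives

$$t\,E_v=E_{v-u}E_u-t^{-1}E_{v-2u}.$$

The second coordinates of $v-u$, $u$ and $v-2u$ all have absolute value less than $b$. Hence $E_v$ preserves $W$. ∎

### Step 2. Curves form a system

Let $\mathcal S$ be the $R$-module generated by isotopy classes of banded links in the solid torus, modulo Kauffman's relations. Let $C_v$ be the operator on $\mathcal S$ that pushes a link away from the boundary, adds the curve $v$ along the boundary, and multiplies by $-1$. Take $\xi=\varnothing$, the empty link.

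To check (R1), replace $v$ by $-v$ if necessary, so that $\omega(u,v)=1$. The product $C_uC_v$ adds $u$ over $v$ in a collar of the boundary. After an orientation-preserving change of coordinates on the torus, $u=(0,1)$ runs east and $v=(1,0)$ runs north, and they cross once. The $A$-smoothing joins west to north and south to east, which gives the curve $u+v$. The other smoothing gives $u-v$. Therefore

$$C_uC_v=-A\,C_{u+v}-A^{-1}C_{u-v}=t\,C_{u+v}+t^{-1}C_{u-v}.$$

Rule (R2) holds because, in the otherwise empty solid torus, $(0,1)$ is a trivial circle and $(1,1)$ is the core with a positive curl.

### Step 3. Laurent polynomials form a system

For every $(a,b)\in\mathbb Z^2$ define an operator on $R[x^{\pm1}]$ by

$$U_{(a,b)}\,x^n=t^{\,b(a+2n)}\,x^{n+a}.$$

Comparing exponents gives $U_uU_v=t^{\omega(u,v)}U_{u+v}$. In particular $U_v^k=U_{kv}$ for all $k\in\mathbb Z$.

Put $D_v=U_v+U_{-v}$ and take $\xi=x-x^{-1}$. Note that $D_{(1,0)}$ is multiplication by $x+x^{-1}$. Expanding $D_uD_v$ into four terms gives (R1). Rule (R2) follows from

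$$D_{(0,1)}\,x^{\pm1}=(t^2+t^{-2})\,x^{\pm1},\qquad D_{(1,1)}\,x^{\pm1}=t^3x^{\pm2}+t^{-1}.$$

### Step 4. Compare the two systems

Let $f=P_{N_0}\cdots P_{N_{g-1}}$, so that $f(y+y^{-1})=\sum_w\binom gw_{\mathbf N}\,y^{2w}$.

The direct sum $\mathcal S\oplus R[x^{\pm1}]$, with operators $E_v=C_v\oplus D_v$ and element $\xi=(\varnothing,\,x-x^{-1})$, is again a system. By the Lemma, $f(E_\gamma)\xi=Q(Z)\xi$ for some $Q\in R[z]$. So one and the same polynomial $Q$ satisfies both

$$f(C_\gamma)\,\varnothing=Q(C_{(1,0)})\,\varnothing \tag{2}$$

and

$$f(D_\gamma)(x-x^{-1})=Q(x+x^{-1})\,(x-x^{-1}). \tag{3}$$

Equation (3) determines $Q$. Since $D_\gamma=U_\gamma+U_\gamma^{-1}$, we have $f(D_\gamma)=\sum_w\binom gw_{\mathbf N}U_{2w\gamma}$. The coefficients are symmetric under $w\mapsto-w$, so the left side of (3) equals

$$\sum_w\binom gw_{\mathbf N}\big(U_{2w\gamma}\,x-U_{-2w\gamma}\,x^{-1}\big)=\sum_w\binom gw_{\mathbf N}\,q^{\frac{rw(wp+1)}g}\big(x^{2wp+1}-x^{-2wp-1}\big).$$

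Dividing by $x-x^{-1}$ gives

$$Q=\sum_w\binom gw_{\mathbf N}\,q^{\frac{rw(wp+1)}g}\,P_{2wp+1}. \tag{4}$$

Finally, identify the solid torus with a neighborhood of $L_i$, with the longitude following the band. Decorate each other component $L_j$ by $P_{M_j}(-L_j)$ and take the bracket. This defines an $R$-linear map $\mathcal S\to R$, which we apply to (2).

The element $C_{(1,0)}^k\varnothing$ is $(-1)^k$ times $k$ parallel copies of the core. So by (1) and (4), the right side of (2) maps to the right side of the Theorem.

Likewise $C_\gamma^k\varnothing$ is $(-1)^k$ times $k$ parallel copies of $\gamma$. Replacing the $g$ components of the cable by $k_0,\dots,k_{g-1}$ parallel copies produces $k_0+\dots+k_{g-1}$ parallel copies of $\gamma$. Hence $f(C_\gamma)\varnothing=P_{N_0}(C_\gamma)\cdots P_{N_{g-1}}(C_\gamma)\varnothing$ is the cable decorated as in (1), and it maps to the left side of the Theorem. ∎

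## 5. Remarks

**A colored core.** Apply Step 4 to $f(E_\gamma)P_n(Z)\xi$ in place of $f(E_\gamma)\xi$. This replaces $x-x^{-1}$ by $x^n-x^{-n}$ on the left of (3), and the same calculation gives

$$f(C_\gamma)\,P_n(C_{(1,0)})\,\varnothing=\sum_w\binom gw_{\mathbf N}\,q^{\frac{rw(wp+n)}g}\,P_{2wp+n}(C_{(1,0)})\,\varnothing .$$

This is the cabling formula when $L_i$ is kept, with color $n$, inside its cable. For $g=1$ it is [L, Theorem 2] in our notation.

**Two checks of the conventions.** Let $L$ be the zero-framed unknot, and write $[n]=J_n(L)$.

For $(r,s)=(3,2)$ and $\mathbf N=(2)$, the Theorem gives

$$q^3[3]-1=(q^{3/4})^6\,[2]\,(q^{-1}+q^{-3}-q^{-4}).$$

This is the value of the right-handed trefoil with framing $6$.

For $(r,s)=(2,2)$ and $\mathbf N=(2,2)$, it gives

$$q^2[3]+2-1=(q^{3/4})^2\,[4].$$

This is the value of the Hopf link with framing $1$ on each component.
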